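# A short proof of linear induced saturation for complete bipartite posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that the induced saturation number of the complete bipartite poset $\mathcal K_{s,t}$ is at most linear in $n$, with an explicit coefficient. We give a half-page proof that uses only $s+t-1$ parallel chains, their complements, and the pigeonhole principle. It also lowers the coefficient to $2(s+t-1)$.

## 1. Introduction

Let $s,t\ge 2$. A *copy* of $\mathcal K_{s,t}$ in a family $\mathcal F\subseteq 2^{[n]}$ consists of an antichain of $s$ *upper* sets and an antichain of $t$ *lower* sets, all in $\mathcal F$, such that every lower set is contained in every upper set. The two layers are automatically disjoint, since a set in both would be comparable with the rest of its layer. So these are exactly the induced copies of $\mathcal K_{s,t}$.

A family is *free* if it contains no copy, and *saturated* if it is a maximal free family. Every free family extends to a saturated one. The smallest size of a saturated family is denoted by $\mathrm{sat}^*(n,\mathcal K_{s,t})$.

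### Known results

Ferrara et al. [2] introduced induced poset saturation and proved $\mathrm{sat}^*(n,\mathcal K_{2,2})=O(n^2)$. Ivan [3] gave polynomial upper bounds for $\mathcal K_{s,2}$ and $\mathcal K_{s,s}$. Keszegh, Lemons, Martin, Pálvölgyi and Patkós [6] proved $\mathrm{sat}^*(n,\mathcal K_{2,2})\le 6n-10$ for $n\ge3$. The general linear bound is the main theorem of Liu's paper [7].

**Theorem (Liu).** *For $s\ge t\ge2$ and $n\ge 2s+t-1$, we have $\mathrm{sat}^*(n,\mathcal K_{s,t})\le \lambda_{s,t}\,n+c_{s,t}$, where $c_{s,t}$ depends only on $s$ and $t$, and*
$$\lambda_{s,t}=\binom{s+t-1}{t}(s-1)+\binom{s+t-1}{t-1}(t-1).$$

Ivan and Jaffe [4, Section 4] gave a different construction, which improves Liu's coefficient. It applies to all complete multipartite posets without two consecutive layers of size one. In [5] they proved that the saturation number is $\Theta(n)$ for every complete multipartite poset other than a chain.

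### What is new

We give a simpler construction and proof, with a stronger conclusion than Liu's.

**Theorem 1.** *Let $s,t\ge2$ and $m=s+t-1$. For every $n\ge m$,*
$$\mathrm{sat}^*(n,\mathcal K_{s,t})\le 2m(n-m)+2^m .$$

Since $1\le t-1<t\le m-1$, both binomial coefficients in $\lambda_{s,t}$ are at least $m$. Hence $\lambda_{s,t}\ge 2m$, with equality only for $s=t=2$. So Theorem 1 implies Liu's theorem in full, with $c_{s,t}=2^m$.

For $s=t$, the coefficient drops from $(s-1)\binom{2s}{s}$ to $4s-2$. For $s=t=2$, we recover exactly the bound $6n-10$ of [6]. We know of no earlier bound whose coefficient is linear in $s+t$.

Section 2 contains the whole proof and uses no outside results. Section 3 is a separate one-paragraph proof that Liu's inequality holds with $c_{s,t}=0$. Section 4 compares the arguments with earlier ones and credits the ideas they share.

## 2. Proof of Theorem 1

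Put $M=[m]$ and $R=[n]\setminus M$, and write $X^c=[n]\setminus X$. The *trace* of $X$ is $X\cap M$. Call $X$ *light* if its trace has fewer than $t$ elements, and *heavy* otherwise.

A set $X$ is heavy exactly when the trace of $X^c$ has fewer than $s$ elements. So taking complements and exchanging $s$ with $t$ exchanges light with heavy and lower with upper, and it leaves $m$ unchanged. This is what "by symmetry" means below. We do not assume $s\ge t$.

For each $x\in M$, take the chain
$$\mathcal C_x:\qquad \{x\}\subset\{x,m+1\}\subset\{x,m+1,m+2\}\subset\dots\subset\{x\}\cup R .$$
Let $\mathcal G$ consist of the members of these $m$ chains and their complements. The members of the chains are light, since $1<t$. Their complements are heavy, since $m-1\ge t$. The family $\mathcal G$ is closed under complements and has $2m(n-m+1)$ members.

**Step 1: $\mathcal G$ is free.** Suppose $\mathcal G$ contains a copy. Some set $X$ lies between its two layers, for instance the union of the lower sets. By symmetry we may assume that $X$ is light. Then each of the $t$ lower sets is light, so it lies on a chain $\mathcal C_x$ with $x\in X\cap M$. There are fewer than $t$ such chains. Hence two lower sets are comparable, a contradiction.

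**Step 2: a saturated family $\mathcal F\supseteq\mathcal G$ has at most $2^m-2m$ further members.** Let $X\in\mathcal F\setminus\mathcal G$ be light and nonempty. Choose a set $T$ of size $t-1$ with $X\cap M\subseteq T\subseteq M$. For $x\in T$, let $Y_x$ be the largest member of $\mathcal C_x$ of size at most $|X|$.

The $t-1$ sets $Y_x$ form an antichain. They and $X$ are contained in each of the $s$ sets $\{y\}^c$ with $y\in M\setminus T$, and these form an antichain in $\mathcal G$. Since $\mathcal F$ is free, $X$ must be comparable with some $Y_x$. As $|Y_x|\le|X|$ and $X\notin\mathcal G$, we get $Y_x\subsetneq X$. The choice of $Y_x$ now forces it to be the top of its chain, so $X\supsetneq\{x\}\cup R$.

Thus every light member of $\mathcal F\setminus\mathcal G$ is either $\emptyset$ or of the form $S\cup R$ with $S\subseteq M$ and $|S|\ge2$. In particular, it is determined by its trace, and that trace does not have size $1$. By symmetry, every heavy member of $\mathcal F\setminus\mathcal G$ is determined by its trace, and that trace does not have size $m-1$. Hence $|\mathcal F\setminus\mathcal G|\le 2^m-2m$.

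By Step 1, a saturated family $\mathcal F\supseteq\mathcal G$ exists. By Step 2,
$$|\mathcal F|\le 2m(n-m+1)+2^m-2m=2m(n-m)+2^m.\qquad\blacksquare$$

## 3. Liu's coefficient in one paragraph

If one wants only Liu's coefficient, even the chains can be dropped, and the additive constant disappears. We keep the terms light and heavy, and the symmetry between them.

**Proposition 2.** *For $s,t\ge2$ and $n\ge m=s+t-1$, we have $\mathrm{sat}^*(n,\mathcal K_{s,t})\le\lambda_{s,t}\,n$.*

*Proof.* Consider the $2m$ sets $\{x\}$ and $\{x\}^c$ with $x\in M$. Since $n\ge3$, the only strict containments among them are $\{x\}\subset\{y\}^c$ with $x\ne y$. A copy would therefore need $s+t>m$ distinct points of $M$, so these sets form a free family. Extend it to a saturated family $\mathcal F$. A fixed $t$-set $A\subseteq M$ is contained in at most $s-1$ members of $\mathcal F$ of each size $1,\dots,n$, because $s$ such members would form a copy with the singletons of $A$. Every heavy set contains such an $A$, so $\mathcal F$ has at most $\binom mt(s-1)n$ heavy members. By symmetry it has at most $\binom ms(t-1)n=\binom m{t-1}(t-1)n$ light members. Adding the two bounds gives the result. $\blacksquare$

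## 4. Comparison and credit

Several ingredients come from Liu [7]: the core $M$ of size $s+t-1$, its singletons and their complements, and the division of sets by the size of their trace. So do the comparison of a new set with chain members of the same size, and the final passage to a maximal free family.

Liu builds a separate bundle of internally disjoint chains, called a lantern, for every $t$-subset and every $(t-1)$-subset of $M$. Each lantern has prescribed first or last steps. The resulting family has five parts, and its verification takes a proposition and seven lemmas.

The new idea in Theorem 1 is to attach one chain to each *point* of $M$. The $t-1$ chains needed for a $(t-1)$-set $T$ are then simply the chains $\mathcal C_x$ with $x\in T$. They are automatically disjoint, and they are shared between different sets $T$. This removes the lanterns and their case analysis, and it gives the smaller coefficient.

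The strategy of Proposition 2 is to choose a free starting family and bound an arbitrary saturated extension of it. This strategy appears in the work of Bastide, Groenland, Ivan and Johnston [1] and of Ivan and Jaffe [4, 5]. The construction in [4], which covers more posets, takes suitably spaced full layers from two complementary subcubes and controls the size of the family by excluding large antichains. Proposition 2 is a minimal form of that approach, applied to Liu's singletons and their complements.

Theorem 1 works differently. There are no layers or auxiliary parameters to choose, and no bound on antichains has to be converted into a bound on size. The explicit family $\mathcal G$ is already saturated apart from fewer than $2^m$ sets.
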